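# Moment-angle manifolds are not cohomologically rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two simple 7-polytopes with 12 facets whose moment-angle manifolds have isomorphic bigraded integral cohomology rings but are not homotopy equivalent, even rationally. This solves the cohomological rigidity problem for moment-angle manifolds in the negative. The two manifolds are distinguished by an attaching map in the fat wedge filtration of Iriye and Kishimoto. We also disprove the conjecture that the moment-angle manifold of a torsion-free, minimally non-Golod sphere is a connected sum of sphere products.

## 1. Introduction

The moment-angle complex of a simplicial complex $K$ on a vertex set $V$ is
$$\mathcal Z_K=\bigcup_{\sigma\in K}(D^2)^\sigma\times(S^1)^{V\setminus\sigma}.$$
It is a closed manifold when $K$ is a sphere. If $K$ is the nerve of the facets of a simple $d$-polytope $P$ with $m$ facets, it is a smooth $(m+d)$-manifold $\mathcal Z_P$. Its integral cohomology ring is the bigraded Tor-algebra of the face ring of $K$.

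**Cohomological rigidity problem.** *If two moment-angle manifolds have isomorphic graded, or bigraded, integral cohomology rings, are they homeomorphic?*

See Fan, Ma and Wang [FMW, Problem 1], who note that no counterexample to either version had been found.

### Previous results

- The bigraded problem has a positive answer for flag spheres satisfying the separable circuit condition [FMW]. This extends earlier results for Pogorelov 3-polytopes; see [BEMPP].
- Many moment-angle manifolds with the cohomology ring of a connected sum of sphere products are such connected sums. Diffeomorphisms were obtained by Gitler and López de Medrano [GL] and by Kovyrshina and Panov [KP], and homotopy equivalences by Membrillo Solis and Theriault [MT].
- Baskakov [Ba] found moment-angle manifolds with nontrivial Massey products. Katthän [Ka] and Limonchenko and Panov [LP] found complexes, not spheres, with trivial cup products and nontrivial Massey products.
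- Fu, Gong, Ivanov and Li [FGIL] recently disproved cohomological rigidity for *toric* manifolds. The two manifolds in each of their pairs lie over the same combinatorial polytope, so they have the same moment-angle manifold.

### New results

**Theorem A.** *For every $d\ge7$ there are simple $d$-polytopes $P_d,Q_d$ with $d+5$ facets such that:*

1. *$H^*(\mathcal Z_{P_d};\mathbb Z)\cong H^*(\mathcal Z_{Q_d};\mathbb Z)$ as bigraded rings. This is the cohomology ring of a connected sum of products of two spheres.*
2. *$\Sigma\mathcal Z_{P_d}\simeq\Sigma\mathcal Z_{Q_d}$.*
3. *$\mathcal Z_{P_d}$ is not formal, and it is not rationally homotopy equivalent to $\mathcal Z_{Q_d}$.*
4. *For $d\ge12$, $\mathcal Z_{Q_d}$ is diffeomorphic to a connected sum of products of two spheres.*

Thus both versions of the problem have a negative answer, even for polytopes, and even when one of the manifolds is a connected sum of sphere products.

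**Corollary.** *There are arbitrarily large families of simple polytopes whose moment-angle manifolds have isomorphic bigraded integral cohomology rings and pairwise distinct rational homotopy types.*

A complex is *minimally non-Golod* if it is not Golod but every vertex deletion is. Limonchenko [L1], following [GPTW, Question 3.5], states the conjecture that $\mathcal Z_K$ is a connected sum of products of two spheres if and only if $K$ is minimally non-Golod and $H^*(\mathcal Z_K)$ is torsion-free. For spheres $K$, the "only if" part follows from work of Amelotte [Am]. We disprove the "if" part.

**Theorem B.** *There are simplicial spheres $K,K'$, minimally non-Golod over every field, whose moment-angle manifolds have isomorphic torsion-free bigraded integral cohomology rings, such that $Sq^2$ is zero on $\mathcal Z_K$ and nonzero on $\mathcal Z_{K'}$. In particular, $\mathcal Z_{K'}$ is not stably homotopy equivalent to $\mathcal Z_K$ or to any connected sum of sphere products.*

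We do not claim that the spheres in Theorem B are polytopal.

### Method

Iriye and Kishimoto [IK] build $\mathcal Z_K$ by attaching one cone for each full subcomplex, and give conditions under which all attaching maps vanish. We refine their inductive argument to restrict what the first nonvanishing attaching map can be (Lemma 6.1). For our spheres it can only be a combination of triple Whitehead products. Two bistellar flips, whose effects on the bigraded Betti numbers cancel, change it from zero to nonzero.

## 2. Results used

Coefficients are integral unless stated otherwise. We write $K_I$ for the full subcomplex on $I$. A point counts as a wedge of spheres.

**(F1)** [BP, Theorem 4.5.8]. We have $H^k(\mathcal Z_K)=\bigoplus_{I\subset V}\tilde H^{k-|I|-1}(K_I)$. The summand $\tilde H^p(K_I)$ has bidegree $(p+1-|I|,\,2|I|)$. Its product with $\tilde H^{p'}(K_J)$ is zero if $I\cap J\neq\emptyset$, and lies in $\tilde H^{p+p'+1}(K_{I\cup J})$ otherwise.

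**(F2)** Alexander duality. If $K$ is an $s$-sphere, then $\tilde H_p(K_I)\cong\tilde H^{s-1-p}(K_{V\setminus I})$. If $L$ is a complex on $I$ and $L^\vee=\{\tau\subset I:I\setminus\tau\notin L\}$, then $\tilde H_p(L)\cong\tilde H^{|I|-p-3}(L^\vee)$. In both cases the two complexes are Spanier–Whitehead dual. We regard $\{\emptyset\}$ as $S^{-1}$ and the void complex as acyclic.

**(F3)** [BBCG]. We have $\Sigma\mathcal Z_K\simeq\bigvee_{I\ne\emptyset}\Sigma^{|I|+2}|K_I|$.

**(F4)** [BP, §§6.1–6.2]. Let $X=\{x\in\mathbb R^m_{\ge0}:\Gamma x=\delta\}$ be nonempty and bounded, with $\Gamma$ of rank $m-d$. Suppose no point of $X$ has more than $d$ zero coordinates. Then $X$ is a simple $d$-polytope, and its nerve $K$ consists of the sets of coordinates that vanish simultaneously on some point of $X$. If every coordinate vanishes somewhere, then $\{z\in\mathbb C^m:(|z_\nu|^2)_\nu\in X\}$ is a nondegenerate intersection of quadrics, equivariantly homeomorphic to $\mathcal Z_K$. This defines the smooth structure on $\mathcal Z_X$.

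**(F5)** The fat wedge filtration [IK, Theorem 5.1]. Embed $\mathcal Z_{K_I}$ in $\mathcal Z_K$ by setting the other coordinates to the basepoint $1\in S^1$. Put $Y_I=\bigcup_{J\subsetneq I}\mathcal Z_{K_J}$. For $I\neq\emptyset$, the space $\mathcal Z_{K_I}$ is obtained from $Y_I$ by attaching a cone along a map
$$\varphi_I:\Sigma^{|I|}|K_I|\longrightarrow Y_I .$$

## 3. Murai spheres

Fix $n,c\ge2$. Let $V$ be the union of the *blocks* $A_i=\{(i,0),\dots,(i,c)\}$ for $1\le i\le n$. The join of simplex boundaries $\Lambda=\partial A_1*\dots*\partial A_n$ is an $(nc-1)$-sphere. Its facets are
$$F_u=V\setminus\{(1,u_1),\dots,(n,u_n)\},\qquad u\in\square:=\{0,\dots,c\}^n .$$

Let $M$ be a nonempty proper down-set of $\square$. Let $B$ be the complex generated by the $F_u$ with $u\in M$, and $C$ the complex generated by the other facets. Murai [Mu] showed that $B$ is a shellable ball. Hence
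$$K=B\cap C=\partial B$$
is an $(nc-2)$-sphere.

Write $|v|=\sum v_i$ and $e_S=\sum_{i\in S}e_i$. For $v\in\{0,\dots,c+1\}^n$ and $u\in\square$, put
$$I(v)=\{(i,j):j<v_i\},\qquad T(u)=\{(i,j):j>u_i\}.$$
Call the sets $I(v)$ *initial* and their complements *final*. By considering the first and the last omitted vertex in each block, we see that:

- a set is a nonface of $B$ exactly when it contains a block or some $I(u)$ with $u\in\square\setminus M$;
- a set is a nonface of $C$ exactly when it contains a block or some $T(u)$ with $u\in M$.

Call these blocks and sets $I(u),T(u)$ the *basic nonfaces* of $K$. For $v\in\mathbb N^n$, define
$$\Delta^v=\{S\subset\operatorname{supp}v: v-e_S\notin M\}.$$
This is the upper Koszul complex of [MS, §1.5]. Part (a) below is a form of polarization. For Bier spheres, compare [CYY].

**Lemma 3.1.** *Let $\emptyset\ne I\subset V$.*

*(a) If $I$ is not initial, then $B_I$ is a cone. If $I=I(v)$, then $(B_I)^\vee\simeq\Delta^v$, so $\tilde H_p(B_I)\cong\tilde H^{|v|-p-3}(\Delta^v)$.*

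*(b) If $I$ is not a union of blocks, then $\tilde H_*(K_I)\cong\tilde H_*(B_I)\oplus\tilde H_*(C_I)$. This equals $\tilde H_*(B_I)$ if $I$ is initial, and is zero if $I$ is neither initial nor final.*

*Proof.* (a) All minimal nonfaces of $B$ are initial. If $I$ is not initial, some vertex of $I$ lies in no initial subset of $I$, and that vertex is a cone point.

Let $I=I(v)$. Whether $\tau\in(B_I)^\vee$ depends only on the largest initial subset of $I\setminus\tau$. This subset does not change if we add to $\tau$ the vertex $(i,v_i-1)$ for each block $A_i$ meeting $\tau$. So $(i,j)\mapsto(i,v_i-1)$ is a simplicial retraction of $(B_I)^\vee$, contiguous to the identity. Its image is a copy of $\Delta^v$.

(b) The complex $\Lambda_I=B_I\cup C_I$ is a cone, so Mayer–Vietoris gives the direct sum. By symmetry with (a), $C_I$ is a cone unless $I$ is final. A set that is both initial and final is a union of blocks. ∎

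## 4. The two polytopes

In Sections 4–7 we take $n=4$ and $c=2$. Put $w(u)=u_1+u_2$ and
$$q_P(w)=-(2w-3)(2w-7),\qquad q_Q(w)=(2w-1)(2w-3).$$
For $X\in\{P,Q\}$, let
$$M^X=\{u\in\square:|u|\le3\}\ \cup\ \{u\in\square:|u|=4,\ q_X(w(u))<0\}.$$
A point with $|u|=4$ lies in $M^Q$ when $w=1$, and in $M^P$ when $w\in\{0,1,4\}$. Thus
$$M^P=M^Q\sqcup\{(2,2,0,0),\,(0,0,2,2)\}.\tag{1}$$
We obtain complexes $B^X,C^X$ and a 6-sphere $K^X$ on 12 vertices.

**Proposition 4.1.** *$K^P$ and $K^Q$ are the nerves of simple 7-polytopes $P_7$ and $Q_7$.*

*Proof.* Write $q_X=\alpha w^2+\beta w+\gamma$ and let $\varepsilon=10^{-3}$. On $E=\{\lambda\in\mathbb R^4:\sum\lambda_i=4\}$, define affine functions
$$f_{ij}(\lambda)=\lambda_i-j-\varepsilon g_{ij}(\lambda),\qquad
g_{ij}(\lambda)=\begin{cases}j(\alpha w(\lambda)+\beta)+\gamma/2,&i=1,2,\\0,&i=3,4.\end{cases}$$
Let
$$X_7=\Big\{x\in\mathbb R^V_{\ge0}:\ \sum x_{ij}f_{ij}=0,\ \ \sum x_{ij}=1\Big\}.$$
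Affine functions on $E$ form a 4-dimensional space, so these are five linear equations.

The set $X_7$ is nonempty, because
$$\sum_i f_{i0}=4-\varepsilon\gamma,\qquad f_{12}+f_{22}+(1-4\varepsilon\alpha)(f_{32}+f_{42})=-4-\varepsilon(4\beta+\gamma)$$
are constants of opposite signs.

We claim that for each basic nonface there is a $\lambda\in E$ at which all $f_{ij}$ indexed outside that nonface have the same strict sign. Every $\lambda$ used below has $|w(\lambda)|\le6$. At such points $|\varepsilon g_{ij}|<1/10$, so $f_{ij}(\lambda)$ decreases strictly in $j$.

For the block $A_i$, take $\lambda_i=7$ and the other coordinates equal to $-1$. For $I(u)$ and $T(u)$, monotonicity in $j$ means it suffices to make the four numbers $f_{i,u_i}(\lambda)$ negative when $u\notin M^X$, and positive when $u\in M^X$.

If $|u|\ne4$, the point $\lambda_i=u_i+(4-|u|)/4$ does this.

If $|u|=4$, put $q=q_X(w(u))$, which equals $\sum_i g_{i,u_i}(u)$, and take
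$$\lambda_i=u_i+\varepsilon g_{i,u_i}(u)-\varepsilon q/4 .$$
Then $\lambda\in E$ and $w(\lambda)=w(u)+\varepsilon q/2$. Hence
$$f_{i,u_i}(\lambda)=-\tfrac{\varepsilon q}{4}(1+2\varepsilon\alpha u_i)\quad(i=1,2),\qquad f_{i,u_i}(\lambda)=-\tfrac{\varepsilon q}{4}\quad(i=3,4).$$
These all have the sign of $-q$, which proves the claim.

Evaluating $\sum x_{ij}f_{ij}=0$ at these points shows that the zero coordinates of any $x\in X_7$ form a face of $K^X$. So there are at most seven of them. The five equations define an affine space of dimension $d'\ge7$, and a vertex of $X_7$ has at least $d'$ zero coordinates. Hence $d'=7$. By (F4), $X_7$ is a simple 7-polytope. Its nerve is a 6-sphere contained in the 6-sphere $K^X$, so the two are equal. ∎

Let $o=(4,1)\in V$. For $d\ge7$, define $X_d$ by replacing the variable $x_o$ with a sum of $d-6$ nonnegative variables. By (F4), $X_d$ is a simple $d$-polytope with $d+5$ facets. Its nerve is the iterated simplicial wedge of $K^X$ at $o$: in each minimal nonface, $o$ is replaced by all its copies. A full subcomplex of this nerve is:

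- some $K^X_I$ with $o\notin I$, if it contains no copy of $o$;
- a cone, if it contains some but not all copies;
- a $(d-7)$-fold suspension of some $K^X_I$ with $o\in I$, if it contains all copies.

## 5. The cohomology rings agree

**Lemma 5.1.** *Let $K=K^P$ or $K^Q$, and let $\emptyset\ne I\subsetneq V$. The homotopy types of $K_I$ and $B^Q_I$ are as follows.*

| $I$ | $K_I$ | $B^Q_I$ |
|---|---|---|
| one block | $S^1$ | $S^1$ |
| two blocks | point | point |
| three blocks | $S^4$ | point |
| any other set | wedge of 2- and 3-spheres | wedge of 2- and 3-spheres |

*Moreover, $C^P_{A_1\cup A_2}$ and $B^P_{A_2\cup A_3}$ are contractible.*

*Proof.* Every basic nonface other than a block has at least four elements. So $K$ and $B$ have the same 2-skeleton as $\Lambda$. This gives the first row, and shows that $K_I$ and $B_I$ are simply connected in the other rows.

Let $I=A_i\cup A_k$, and let $j,l$ be the remaining indices. Apart from the blocks, the only possible basic nonfaces inside $I$ are $I(2e_i+2e_k)$ and $T(2e_j+2e_l)$. Each is a facet of the 3-sphere $\Lambda_I$. The points $2e_i+2e_k$ and $2e_j+2e_l$ both lie in $M^X$ if $X=P$ and $\{i,k\}$ is $\{1,2\}$ or $\{3,4\}$. Otherwise neither does. In the first case $K_I=C_I$, and in the second $K_I=B_I$. In both cases this is $\Lambda_I$ with one facet removed. This gives the second row and the last assertion.

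For three blocks, (F2) shows that $K_I$ has the homology of $S^4$. Also $B_I$ is acyclic by Lemma 3.1(a), since $\Delta^v$ is a full simplex when $v$ is a permutation of $(3,3,3,0)$.

Finally, suppose $I$ is not a union of blocks. A complex on at most four vertices has free homology, so $K_I$ has free homology by Lemma 3.1 and (F2). Both $K_I$ and $K_{V\setminus I}$ are simply connected, so by (F2) the reduced homology of $K_I$ lies in degrees 2 and 3. The homology of $B_I$ is a direct summand of it. For a simply connected space the Hurewicz map is onto in degrees 2 and 3, so both complexes are wedges of spheres. ∎

**Lemma 5.2.** *For all $p$ and $t$, the sum of the ranks of $\tilde H^p(K^X_I)$ over the $t$-element sets $I$ containing $o$ is the same for $X=P$ and $X=Q$. The same holds for the sets not containing $o$.*

*Proof.* Unions of blocks contribute equally by Lemma 5.1. By Lemma 3.1 and (F2), all other contributions come from the complexes $\Delta^v$, where $I(v)$ is not a union of blocks. Each generator of $\tilde H^j(\Delta^v)$ contributes one class of degree $|v|-j-3$ on $I(v)$, and one class of degree $8+j-|v|$ on $V\setminus I(v)$.

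Put $v^*=(3,3,3,3)-v$. The involution $(i,j)\mapsto(i,2-j)$ fixes $o$ and carries $I(v)$ to $V\setminus I(v^*)$. It follows that a generator of $\tilde H^j(\Delta^v)$ and a generator of $\tilde H^{1-j}(\Delta^{v^*})$ contribute identically to the sums in the lemma.

By (1), the complexes for $P$ and $Q$ differ only at the vectors $v=(2,2,0,0)+e_S$ and their partners $v^*$. The vector $(3,3,0,0)$ gives a union of blocks. Up to the symmetries $1\leftrightarrow2$ and $3\leftrightarrow4$, the remaining cases are listed below. Here $0$ means acyclic, and $kS^j$ is a wedge of $k$ copies of $S^j$.

| $v$ | $\Delta^v$ for $Q$ | $\Delta^v$ for $P$ | $v^*$ | $\Delta^{v^*}$ for $Q$ | $\Delta^{v^*}$ for $P$ |
|---|---|---|---|---|---|
| 2200 | $S^{-1}$ | $0$ | 1133 | $0$ | $S^2$ |
| 3200 | $S^0$ | $0$ | 0133 | $0$ | $S^1$ |
| 2210 | $2S^0$ | $S^0$ | 1123 | $S^1$ | $2S^1$ |
| 3210 | $S^1$ | $0$ | 0123 | $0$ | $S^0$ |
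| 2211 | $3S^1$ | $2S^1$ | 1122 | $S^0$ | $2S^0$ |
| 3310 | $0$ | $S^1$ | 0023 | $S^0$ | $0$ |
| 3211 | $S^2$ | $0$ | 0122 | $0$ | $S^{-1}$ |
| 3311 | $0$ | $S^2$ | 0022 | $S^{-1}$ | $0$ |

The entries are read off from the definition. A set $S\subset\operatorname{supp}v$ is a face of $\Delta^v$ exactly when $u=v-e_S$ has a coordinate equal to 3, or $|u|\ge5$, or $|u|=4$ and $q_X(w(u))>0$. For example, $\Delta^{2211}$ is the complete graph on four vertices for $Q$, and loses the edge $34$ for $P$. Its partner $\Delta^{1122}$ has four vertices and the edges $12,34$ for $Q$, and loses the edge $12$ for $P$.

In every row, the change by one $S^j$ at $v$ is cancelled by the opposite change by one $S^{1-j}$ at $v^*$. ∎

**Proof of Theorem A(1) and (2).** By (F1), the two lemmas, and the description of $X_d$, the two cohomology rings are free abelian with equal bigraded ranks.

We show that a product of positive-degree classes vanishes unless it has top degree. Suppose classes in $\tilde H^p(K_I)$ and $\tilde H^{p'}(K_J)$ have nonzero product, where $I,J$ are nonempty and disjoint and $I\cup J\ne V$. Then $p,p'\ge1$ and $\tilde H^{p+p'+1}(K_{I\cup J})\neq0$.

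- If $p=p'=1$, then $I\cup J$ is a union of two blocks, so $K_{I\cup J}$ is contractible.
- Otherwise $I\cup J$ is a union of three blocks and $\{p,p'\}=\{1,2\}$. Then one of $I,J$ is a block and the other is a union of two blocks, whose full subcomplex is contractible.

Both cases are impossible. The argument also applies for $d>7$, because $o$ lies in at most one of $I,J$, so the degree shifts agree on the two sides of the product.

The dimension $2d+5$ is odd. Choose a bihomogeneous basis below the middle dimension and the Poincaré dual basis above it. The multiplication table then depends only on the bigraded ranks, and it is the table of a connected sum of products of two spheres. This proves (1).

By (F3) and Lemma 5.1, both suspensions are wedges of spheres with the same homology. This proves (2). ∎

*Remark (not used below).* For $Q$, the complexes $\Delta^v$ with $I(v)$ not a union of blocks contribute $15S^{-1}$, $44S^0$, $3S^0\vee33S^1$, $8S^1\vee8S^2$ and $4S^2$ in total for $|v|=4,5,6,7,8$. So for $d=7$ the common ring is that of
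$$(S^5\times S^{14})^{\#4}\ \#\ (S^7\times S^{12})^{\#19}\ \#\ (S^8\times S^{11})^{\#52}\ \#\ (S^9\times S^{10})^{\#44}.$$

## 6. The fat wedge filtrations differ

The next lemma refines the connectivity argument of [IK, §10] by recording which vertices occur in each Whitehead product.

**Lemma 6.1.** *Let $L$ be a complex with vertex set $I$ whose nonempty full subcomplexes are homotopy equivalent to wedges of spheres of positive dimension. Suppose $\varphi_J$ is null-homotopic for all $\emptyset\neq J\subsetneq I$.*

*Then $Y_I$ is homotopy equivalent to a wedge of spheres, with one sphere of dimension $|J|+p'+1$, labelled $(J,p')$, for each $p'$-sphere of each $L_J$ with $\emptyset\ne J\subsetneq I$.*

*The equivalence can be chosen with the following property. On the sphere $S^{|I|+p}$ coming from a $p$-sphere of $L$, the map $\varphi_I$ is a sum of terms $\omega\circ\theta$. Here $\theta$ is a map of spheres, and $\omega$ is a basic Whitehead product of $r\ge2$ wedge summands, repetitions allowed, whose labels $(J_k,p_k)$ satisfy*
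$$J_1\cup\dots\cup J_r=I,\qquad \Big(\sum_k|J_k|-|I|\Big)+\sum_k p_k\le p-1.\tag{2}$$

*Proof.* By (F5), $Y_I$ is built from a point by attaching cones along null-homotopic maps. So it is a simply connected wedge of spheres of the stated dimensions.

A null-homotopy of $\varphi_J$ gives spherical classes $\xi\in\pi_*(\mathcal Z_{L_J})$ whose images form a basis of $H_*(\mathcal Z_{L_J},Y_J)$. Any such choice of classes, for all $J\subsetneq I$, defines a map from a wedge of spheres to $Y_I$. By induction over the filtration this map is a homology isomorphism, hence a homotopy equivalence.

For a vertex $\nu$, let $\rho_\nu$ be the map that sets the $\nu$-th coordinate to the basepoint. These maps are commuting idempotents preserving every $\mathcal Z_{L_J}$. Replace each $\xi\in\pi_*(\mathcal Z_{L_J})$ by
$$\prod_{\nu\in J}(1-\rho_{\nu*})\,\xi .$$
Its image in $H_*(\mathcal Z_{L_J},Y_J)$ is unchanged, because $\rho_\nu(\mathcal Z_{L_J})\subset Y_J$ for $\nu\in J$. Now $\rho_{\nu*}\xi=0$ for $\nu\in J$, and $\rho_{\nu*}\xi=\xi$ for $\nu\notin J$.

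By Hilton's theorem [H],
$$\pi_{|I|+p}(Y_I)=\bigoplus_\omega\ \omega\circ\pi_{|I|+p}(S^{\dim\omega}),$$
where $\omega$ runs over the basic products of the classes $\xi$. By naturality of Whitehead products, $\rho_{\nu*}$ is zero on the summand of $\omega$ if $\nu\in\bigcup J_k$, and is the identity on it otherwise.

The map $\rho_\nu:Y_I\to Y_I$ extends over $\mathcal Z_L$, so $\rho_\nu\circ\varphi_I$ is null-homotopic for every $\nu\in I$. Hence only summands with $\bigcup J_k=I$ occur in $\varphi_I$. This forces $r\ge2$. A summand can be nonzero only if
$$\dim\omega=1+\sum(|J_k|+p_k)\le|I|+p,$$
which is (2). ∎

Let $\xi_i$ denote the inclusion of $\mathcal Z_{\partial A_i}=S^5$.

**Proposition 6.2.** *Let $\emptyset\neq I\subsetneq V$.*

*(a) For $B^Q$ and for $K^Q$, the map $\varphi_I$ is null-homotopic.*

*(b) For $K^P$, the map $\varphi_I$ is null-homotopic if $I$ does not contain three blocks. For $I_0=A_1\cup A_2\cup A_3$, the class $\varphi_{I_0}\in\pi_{13}(Y_{I_0})$ is a nonzero integral combination of basic triple products of $\xi_1,\xi_2,\xi_3$.*

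*Proof.* Let $L$ be $K^P_I$, $K^Q_I$ or $B^Q_I$, and suppose that its attaching maps for all proper subsets of $I$ vanish. We apply Lemmas 5.1 and 6.1.

If $p\le3$, then (2) forces $r=2$ and $p_1=p_2=1$, with $J_1,J_2$ disjoint. Then $I$ is a union of two blocks, so $L$ is contractible and has no $p$-sphere. Hence $\varphi_I$ vanishes unless $I$ is a union of three blocks and $L=K^X_I\simeq S^4$. By induction, this proves (a) for $B^Q$, and proves vanishing for $K^X$ whenever $I$ does not contain three blocks.

Let $I$ be a union of three blocks, so $p=4$. Suppose $r=2$. Two blocks cannot cover $I$, so $\{p_1,p_2\}=\{1,2\}$ and $J_1,J_2$ are disjoint. One of them is then a union of two blocks, which carries no sphere. So $r=3$, the $J_k$ are the three blocks, and $\dim\omega=13$. Thus $\varphi_I$ is an integral combination of basic triple products of the three corresponding $\xi_i$.

*The case $X=Q$.* This combination is zero in $\mathcal Z_{K^Q_I}$, hence also in $\mathcal Z_{B^Q_I}$. By (a) for $B^Q$, the latter space is a wedge of spheres with the three $\xi_i$ among its summands. So all coefficients vanish by Hilton's theorem. The induction now continues through all $I\subsetneq V$, proving (a).

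*The case $X=P$.* It remains to show $\varphi_{I_0}\ne0$. Put $Z'=\mathcal Z_{C^P_{I_0}}$ and $Z''=\mathcal Z_{B^P_{I_0}}$. These are CW subcomplexes with
$$Z'\cup Z''=\mathcal Z_{\Lambda_{I_0}}=S^5\times S^5\times S^5,\qquad Z'\cap Z''=\mathcal Z_{K^P_{I_0}} .$$
Let $a_1,a_2,a_3$ be singular cocycles representing the generators of the three factors. By (F1) and the last assertion of Lemma 5.1, there are cochains $y'$ on $Z'$ and $y''$ on $Z''$ with
$$dy'=a_1a_2,\qquad dy''=a_2a_3 .$$
On the intersection, the cocycle $y'a_3+a_1y''$ represents the Massey product $\langle a_1,a_2,a_3\rangle$.

Now $d(y'a_3)=a_1a_2a_3$ on $Z'$, and $d(-a_1y'')=a_1a_2a_3$ on $Z''$. So the Mayer–Vietoris coboundary sends this Massey product to $\pm[a_1a_2a_3]$, a generator of $H^{15}(S^5\times S^5\times S^5)$. The indeterminacy is zero by Section 5. Hence the Massey product is nontrivial, even rationally.

If $\varphi_{I_0}$ vanished, $\mathcal Z_{K^P_{I_0}}$ would be a wedge of spheres and would have no nontrivial Massey product. So $\varphi_{I_0}\neq0$. ∎

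**Proof of Theorem A(3).** Since $o\notin I_0$, the space $\mathcal Z_{K^X_{I_0}}$ is a retract of $\mathcal Z_{X_d}$. So $\mathcal Z_{P_d}$ has a nontrivial rational Massey product and is not formal.

For a simply connected space $Z$, let $\tau(Z)$ be the dimension of the subspace of $\pi_{13}(Z)\otimes\mathbb Q$ spanned by triple Whitehead products of elements of $\pi_5(Z)$. This is a rational homotopy invariant.

Both manifolds are 4-connected. Their groups $\pi_5$ are free on $\xi_1,\dots,\xi_b$, where $b=4$ for $d=7$ and $b=3$ for $d>7$. So the subspace in question is spanned by the $(b^3-b)/3$ basic products of weight three.

For $Q_d$ these products are linearly independent. Indeed, let $I$ be a union of three of the blocks $A_1,\dots,A_b$. The retraction onto $\mathcal Z_{K^Q_I}$ kills the basic products involving another block. It keeps the rest independent, because $\mathcal Z_{K^Q_I}$ is a wedge of spheres by Proposition 6.2(a). Every basic product of weight three survives one of these retractions.

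For $P_d$, Proposition 6.2(b) gives a nontrivial relation among them. Hence
$$\tau(\mathcal Z_{P_d})<(b^3-b)/3=\tau(\mathcal Z_{Q_d}).\qquad∎$$

**Proof of the Corollary.** Take the products $P_7^{\,i}\times Q_7^{\,k-i}$ for $0\le i\le k$. The moment-angle manifold of a product is the product of the moment-angle manifolds, so the bigraded rings agree by the Künneth theorem. The invariant $\tau$ is additive under products, so it takes $k+1$ distinct values. ∎

## 7. Proof of Theorem A(4)

We combine Proposition 6.2 with the $h$-cobordism argument of [GL]. Let $f_\nu$ be the functions of Section 4, with $f_o$ repeated $d-6$ times. Put
$$W=\Big\{(z,s)\in\mathbb C^{d+5}\times[0,\infty):\ \sum|z_\nu|^2f_\nu+s^2f_o=0,\ \ \sum|z_\nu|^2+s^2=1\Big\}.$$
At every point of $Q_7$, the vectors $(f_\nu,1)$ with $x_\nu>0$ span $\mathbb R^5$, by the nondegeneracy in (F4). Hence $W$ is a compact, stably parallelizable smooth manifold of dimension $2d+6\ge30$, with boundary $\mathcal Z_{Q_d}$.

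Let $z''$ be the coordinates indexed by the copies of $o$. Shrinking $z''$ to zero while keeping $|z''|^2+s^2$ fixed deforms $W$ onto $W\cap\{z''=0\}$. This is the quotient of $\mathcal Z_{Q_7}$ by the $o$-th coordinate circle. By (F4) it is homeomorphic to $\mathcal Z_{K^Q}/S^1\subset(D^2)^{11}\times[0,1]$. Increasing the last coordinate to 1 gives
$$W\simeq\mathcal Z_{K^Q_{V\setminus\{o\}}}.$$

By Proposition 6.2(a), this is a simply connected wedge of spheres. If $I\subsetneq V$ and $K^Q_I$ is not acyclic, then $V\setminus I$ is not a face, by (F2). So $|I|\le9$, and the spheres in the wedge have dimensions $k_j\le9+4+1=14$.

By general position, these spheres can be embedded disjointly in the interior of $W$. Their normal bundles are stably trivial and of rank greater than $k_j$, hence trivial. Joining their tubular neighbourhoods along arcs gives a boundary connected sum
$$R=\natural_j\,(S^{k_j}\times D^{2d+6-k_j})\subset\operatorname{int}W$$
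whose inclusion is a homology isomorphism.

The cobordism $W\setminus\operatorname{int}R$ is simply connected by general position, and both its boundary components are simply connected. By excision, its homology relative to $\partial R$ vanishes. The $h$-cobordism theorem gives
$$\mathcal Z_{Q_d}\cong\partial R=\#_j\,(S^{k_j}\times S^{2d+5-k_j}).\qquad∎$$

## 8. Proof of Theorem B

**Construction.** Choose combinatorial triangulations of $S^2\times S^2$ and $\mathbb{CP}^2\#\mathbb{CP}^2$ with the same $f$-vector. This is possible for the following reason. Both manifolds have Euler characteristic 4, so by the Dehn–Sommerville relations the $f$-vector is determined by $(f_0,f_1)$. Stellar subdivisions of a 4-simplex and of a 3-simplex add $(1,5)$ and $(1,6)$ to this pair, and these vectors generate $\mathbb Z^2$.

Let $N$ be either triangulation, on the vertices $1,\dots,n-1$. Put $c=n+12$ and $g=(1,\dots,1,12)\in\mathbb N^n$, so that $|g|=c-1$. Let $K$ be the Murai sphere of
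$$M=\{u\in\mathbb N^n:\ |u|<c,\ \text{ and } u\not\ge g-e_\sigma\text{ for all }\sigma\in N\}.$$

**Full subcomplexes.** Call the vertices $(i,c)$ *last*. Every $T(u)$ with $u\in M$ contains all last vertices, so $K_I=B_I$ whenever $I$ omits a last vertex. No minimal nonface of $B$ contains a last vertex, so $B_I$ is a cone whenever $I$ contains one.

By Lemma 3.1(a) and (F2), the sets $\emptyset\ne I\subsetneq V$ with $K_I$ not acyclic are therefore of two kinds:

- *small* sets $I(v)$ with $\Delta^v$ not acyclic, which contain no last vertex;
- their complements, the *large* sets, which contain all last vertices.

We have $\Delta^v=\Gamma^v\cup\{S\subset\operatorname{supp}v:|S|\le|v|-c\}$, where
$$\Gamma^v=\{S\subset\operatorname{supp}v:\ v-e_S\ge g-e_\sigma\text{ for some }\sigma\in N\}.$$

If $v\le g$, then $\Delta^v$ is void unless $v=g-e_\sigma$ with $\sigma\in N$. In that case $\Delta^v=\operatorname{lk}_N\sigma$. This is $N$ for $\sigma=\emptyset$ and a $(4-|\sigma|)$-sphere otherwise.

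If $v_i>g_i$ for some $i$, then $\Gamma^v$ is void or a cone with apex $i$. Put $k=|v|-c$. Every face of $\Delta^v$ outside the star of $i$ is a facet with $k$ elements. So $\Delta^v$ is acyclic, or is a wedge of $(k-1)$-spheres with $0\le k\le n-1$.

Thus $H^*(\mathcal Z_K)$ is torsion-free, and every small set has between $c-6$ and $c+n-1$ elements.

**Betti numbers.** The contributions of the vectors $v\le g$ depend only on the $f$-vector and homology of $N$. All other contributions have $|v|=t\ge c$, and for fixed $t$ they lie in a single degree. Taking Euler characteristics, their total rank is
$$\Big|\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}\,h(t-|S|)\Big|,\qquad h(t)=\#\{u\in\mathbb N^n\setminus M:|u|=t\}.$$
Here we may sum over all $v\in\mathbb N^n$, since $\Delta^v$ is a full simplex if some $v_i>c$.

For $|u|<c$, we have $u\notin M$ exactly when $u_n\ge12$ and $\{i<n:u_i=0\}\in N$. So $h$ depends only on the $f$-vector of $N$. Hence the two choices of $N$ give the same bigraded ranks for small sets, and by duality for large sets.

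**Products and Golodness.** We claim that a disjoint union of two or more sets, each small or large, is neither small nor large.

If all the sets are small, the union contains no last vertex and has at least $2(c-6)>c+n-1$ elements. If one is large, the others are small. The union then contains the last vertices, and its complement has at most $(c+n-1)-(c-6)=n+5<c-6$ elements. This proves the claim.

By (F1), the only nonzero products of positive-degree classes are given by the Poincaré pairing between small and large sets. Choosing dual bases shows that the two bigraded rings are isomorphic.

Over any field, this pairing shows that $K$ is not Golod. After a vertex is deleted, the positive-degree Koszul homology of the face ring lies in squarefree multidegrees given by small or large sets. By the claim, it vanishes in every sum of two or more such multidegrees. So a multihomogeneous trivial Massey operation can be built inductively, since each obstruction is a cycle in a multidegree with no homology. By Golod's criterion [Av, §5.2], every vertex deletion is Golod. Thus $K$ is minimally non-Golod.

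**Steenrod squares.** In (F3), each $K_I$ has free reduced homology in at most one degree, except when $I$ is $I(g)$ or its complement. By Lemma 3.1(a) and (F2), $K_{I(g)}$ is Spanier–Whitehead dual both to $N$ and to $K_{V\setminus I(g)}$.

The antipode of the Steenrod algebra fixes $Sq^2$, so $Sq^2$ vanishes on a finite complex exactly when it vanishes on its dual. Therefore $Sq^2$ vanishes on $\mathcal Z_K$ exactly when it vanishes on $N$. It vanishes on $S^2\times S^2$ but not on $\mathbb{CP}^2\#\mathbb{CP}^2$.

Finally, $Sq^2$ vanishes on any connected sum of sphere products, because every class there is a sum of pullbacks from the summands. ∎
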